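\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{{\bf n}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RR}{{\bf R}}
\newcommand{\Sph}{{\bf S}}

\title{Convexity and gradient estimates for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gradient estimates for harmonic functions usually require a lower bound for the Ricci curvature. In dimension three, an averaged estimate holds with only nonnegative scalar curvature. Namely, let $u$ be a Green's function that decays together with its gradient, and set $b=u^{-1}$. Colding and Minicozzi showed that, if there is one end and the first Betti number is zero, then $|\nabla b|$ has average at most one on every level set, with equality only on $\RR^3$. We give a short proof. The idea is to add a positive constant to $u$. This brings infinity in to a finite value of $b$, where the average vanishes, and the estimate becomes the fact that a convex function lies below its chords.
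\end{abstract}

\maketitle

\section{Introduction}

A lower bound for the Ricci curvature controls the gradient of a positive harmonic function at every point, \cite{ChY,C}. A lower bound for the scalar curvature is much weaker, but in dimension three it still controls the gradient of the Green's function on average. We will give a short, self-contained proof of the sharp estimate of this kind, which is due to Colding and Minicozzi, \cite{CM}.

Throughout, $(M^3,g)$ is a complete connected open manifold with scalar curvature $S$, and $u>0$ satisfies $\Delta\,u=-4\pi\,\delta_p$ and tends to zero at infinity. Set $b=u^{-1}$ and
\begin{align}
A_1(r)=r^{-2}\int_{b=r}|\nabla b|^2=\int_{b=r}|\nabla b|\,|\nabla u|\,.
\end{align}
The divergence theorem gives $\int_{b=r}|\nabla u|=4\pi$ at regular values, so $A_1/4\pi$ is a weighted average of $|\nabla b|$. On $\RR^3$, the maximum principle gives $b=|x-p|$ and, thus, $A_1\equiv4\pi$.

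\begin{Thm}[\cite{CM}]\label{t:main}
Suppose that $M$ has one end, vanishing first Betti number and $S\geq0$. If $|\nabla u|\to0$ at infinity, then $A_1(r)\leq4\pi$ for all $r>0$. Equality holds for some $r$ exactly when $M$ is isometric to $\RR^3$.
\end{Thm}

The proof uses that $u+c$ is harmonic away from $p$ for every constant $c\geq0$. Set $b_c=(u+c)^{-1}$ and, for $0<r<1/c$ (where $1/0=\infty$), define
\begin{align}\label{e:Ac}
A_{1,c}(r)=r^{-2}\int_{b_c=r}|\nabla b_c|^2=r^2\int_{b_c=r}|\nabla u|^2\,.
\end{align}
Since $b_c$ and $b$ have the same level sets,
\begin{align}\label{e:shift}
A_{1,c}\left(\frac{r}{1+c\,r}\right)=\frac{A_1(r)}{(1+c\,r)^2}\,.
\end{align}
The curvature enters through the following convexity, which holds whether or not $|\nabla u|$ decays.

\begin{Pro}\label{p:convex}
Suppose that $M$ has one end, vanishing first Betti number and $S\geq0$. For each $c\geq0$, the function $F_c$ defined by
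\begin{align}
F_c(r^2)=r\,\left(A_{1,c}(r)-4\pi\right)
\end{align}
is convex on $(0,c^{-2})$ and tends to zero at $0$.
\end{Pro}

When $c=0$, the interval is unbounded and the decay of $|\nabla u|$ gives only $F_0(x)=o(x^{3/2})$, which does not prevent a convex function from being positive. When $c>0$, the interval is bounded and the same decay makes $F_c$ negative at the right endpoint. Thus $F_c\leq0$, and the estimate follows by letting $c\to0$.

The other two results stated in the introduction of \cite{CM} also follow, in stronger forms. They are not used for Theorem \ref{t:main}.

\begin{Cor}\label{c:extra}
Suppose that $M$ has one end, vanishing first Betti number and $S\geq0$.
\begin{enumerate}
\item If $A_1(r_0)=4\pi\,(1+c\,r_0)^2$ with $c>0$, then $A_1(r)\geq4\pi\,(1+c\,r)^2$ for $r\geq r_0$.
\item If $|\nabla u|\to0$ at infinity, then $r^{-1}\int_0^r\int_{b=t}S\,dt\leq16\pi-4\,A_1(r)$ for all $r>0$.
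\end{enumerate}
\end{Cor}

The first part makes the quadratic growth in \cite{CM} explicit; the lower bound is the value of $A_1$ for the Dirichlet Green's function $|x|^{-1}-c$ of a Euclidean ball. The second part improves the constant $48\pi$ in \cite{CM}.

\vskip2mm
The bound $A_1\leq4\pi$ was first proven under additional assumptions on the Ricci curvature by Munteanu--Wang, \cite{MW}, and Chan--Chu--Lee--Tsang, \cite{CCLT}. The proof in \cite{CM} shows that $A_1$ grows quadratically once it exceeds $4\pi$. It first obtains linear growth, then derives a Riccati inequality for $r\,A_1'/A_1$ from a Kato-type inequality, and finally estimates how fast this ratio approaches two. The later extensions by Oronzio, \cite{O}, and Chen--Fu, \cite{CF}, and the application to Green's functions by Yan--Zhu, \cite{YZ}, follow the same route. Adding a constant replaces all three steps. We also will not need differentiability of $A_1$, estimates for nodal or critical sets, or bounds for the Hessian at the pole.

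The differential inequality behind Proposition \ref{p:convex} is not new, although we will prove it in full. For $c=0$, the convexity is a reformulation of the monotonicity formula of Agostiniani--Mazzieri--Oronzio, \cite{AMO}, and the resulting monotonicity of $F_0(x)/x$ is the formula of \cite{MW}. We derive it by applying Stern's identity, \cite{S} (cf. \cite{SY,ChL}), in the cylindrical conformal metric used in \cite{AM,AFM}. Families of monotone quantities with a free parameter appear for asymptotically flat manifolds in \cite{Mi,XYZ}; in Miao's work \cite{Mi}, the parameter comes from an affine change of a harmonic conformal factor. What is new here, to our knowledge, is that passing to $u+c$ turns the decay of $|\nabla u|$ into a boundary condition, so that the linear inequality is enough.

\section{The convexity of $F_c$}

This section proves Proposition \ref{p:convex}. We start with an inequality for any proper harmonic function on a three-manifold and then apply it to $\log b_c$ in a conformal metric. Two elementary facts about level sets are proven in Appendix \ref{s:app}.

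\subsection{Stern's inequality}

In this subsection, $N^3$ is a Riemannian manifold without boundary, not necessarily complete, and $f$ is a harmonic function that maps $N$ properly onto an open interval $I$. The function
\begin{align}
E(s)=\int_{f=s}|\nabla f|^2
\end{align}
is continuous by Lemma \ref{l:cont}. By Sard's theorem, almost every $s$ is a regular value.

\begin{Lem}[cf. \cite{S}]\label{l:stern}
If $N$ has scalar curvature $S\geq0$ and the regular level sets of $f$ are connected, then in the sense of distributions
\begin{align}\label{e:stern}
E''(s)\geq-4\pi+\frac12\int_{f=s}\left(S+\frac{|\Hess_f|^2}{|\nabla f|^2}\right)\,.
\end{align}
\end{Lem}

\begin{proof}
On the set $N^*$ where $\nabla f\ne0$, let $\nn=\nabla f/|\nabla f|$ and let $\mathrm{II}$, $H$ and $K$ be the second fundamental form, mean curvature and Gauss curvature of the level sets. The tangential part of $\Hess_f$ is $|\nabla f|\,\mathrm{II}$, while $\Hess_f(\nn,\cdot)=\nabla|\nabla f|$ and $\Hess_f(\nn,\nn)=-|\nabla f|\,H$. Therefore,
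\begin{align}
|\nabla f|^2\,\left(|\mathrm{II}|^2-H^2\right)=|\Hess_f|^2-2\,|\nabla|\nabla f||^2\,.
\end{align}
The Bochner formula and the Gauss equation $2\,\Ric(\nn,\nn)=S-2K-|\mathrm{II}|^2+H^2$ now give
\begin{align}\label{e:id}
\frac{\Delta\,|\nabla f|}{|\nabla f|}=\frac{|\Hess_f|^2-|\nabla|\nabla f||^2}{|\nabla f|^2}+\Ric(\nn,\nn)
=\frac12\left(S+\frac{|\Hess_f|^2}{|\nabla f|^2}\right)-K\,.
\end{align}

To integrate across the critical points, set $q_\delta=(|\nabla f|^2+\delta^2)^{1/2}$. Since $|\nabla q_\delta|\leq|\Hess_f|$, the Bochner formula gives $\Delta\,q_\delta\geq-|\Ric|\,|\nabla f|$. Thus, $\Delta\,q_\delta$ is nonnegative off of $N^*$ and is bounded below on compact sets, uniformly in $\delta$. On $N^*$, it converges pointwise to $\Delta\,|\nabla f|$ as $\delta\to0$. If $0\leq\psi\in C_c^\infty(I)$, then Fatou's lemma, integration by parts and the coarea formula give
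\begin{align}
\int_{N^*}\psi(f)\,\Delta\,|\nabla f|&\leq\liminf_{\delta\to0}\int_N\psi(f)\,\Delta\,q_\delta \notag\\
&=\lim_{\delta\to0}\int_Nq_\delta\,\psi''(f)\,|\nabla f|^2=\int_I\psi''\,E\,ds\,.
\end{align}
The integrand on the left is bounded below, so the coarea formula applies to it as well. By \eqref{e:id}, the left side equals
\begin{align}
\int_I\psi(s)\int_{f=s}\left[\frac12\left(S+\frac{|\Hess_f|^2}{|\nabla f|^2}\right)-K\right]ds\,.
\end{align}
Each regular level set is closed and connected, so $\int_{f=s}K\leq4\pi$ by Gauss--Bonnet.
\end{proof}

\subsection{The conformal cylinder}

We return to $M$. The only fact that we need about the pole is the standard asymptotics, \cite{GS} (see also lemma $2.1$ in \cite{C}): if $d$ is the distance to $p$, then $d\cdot u\to1$ and $d^2\,|\nabla u|\to1$ as $d\to0$. In particular,
\begin{align}\label{e:pole}
|\nabla b|\to1\text{ at }p\,.
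\end{align}

\begin{proof}[Proof of Proposition \ref{p:convex}]
On $N=M\setminus\{p\}$, set
\begin{align}
v=u+c\,,\qquad\tilde g=v^2\,g\,,\qquad f=-\log v=\log b_c\,.
\end{align}
A tilde will indicate that a quantity is computed with $\tilde g$. The function $f$ maps $N$ properly onto $I=(-\infty,\log\frac1c)$, and its regular level sets are connected by Lemma \ref{l:conn}. Since $\Delta\,v=0$, the formulas for a conformal change give $|\tilde\nabla f|=v^{-2}\,|\nabla v|=|\nabla b_c|$ and
\begin{align}
\tilde\Delta\,f&=v^{-3}\,\dv\,(v\,\nabla f)=0\,,\\
\tilde S&=v^{-5/2}\,\left(S\,v^{1/2}-8\,\Delta\,v^{1/2}\right)=v^{-2}\,S+2\,|\tilde\nabla f|^2\,.\label{e:Stilde}
\end{align}
Thus, Lemma \ref{l:stern} applies to $f$ on $(N,\tilde g)$. The area element of $\tilde g$ is $d\tilde\sigma=v^2\,d\sigma$, so $E(s)=A_{1,c}(e^s)$. The last term in \eqref{e:Stilde} contributes exactly $E$ to the right side of \eqref{e:stern}. Hence, $h=E-4\pi$ satisfies, in the sense of distributions,
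\begin{align}\label{e:ode}
h''-h\geq Q\,,\quad\text{where}\quad Q(s)=\frac12\int_{f=s}\left(v^{-2}\,S+\frac{|\widetilde{\Hess}_f|^2}{|\tilde\nabla f|^2}\right)d\tilde\sigma\geq0\,.
\end{align}

Since $F_c(e^{2s})=e^s\,h(s)$, the chain rule (which holds for distributions) gives
\begin{align}
4\,e^{3s}\,F_c''(e^{2s})=h''-h\geq0\,.
\end{align}
As $F_c$ is continuous, it is convex. Finally, $A_{1,c}(r)=\int_{b_c=r}|\nabla b_c|\,|\nabla u|$ and $|\nabla b_c|\leq|\nabla b|$. By \eqref{e:pole}, $A_{1,c}$ stays bounded as $r\to0$, so $F_c$ tends to zero at $0$.
\end{proof}

\section{The main results}

We will now read off the theorem and the corollary from the convexity of $F_c$.

\subsection{The gradient estimate and the case of equality}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $c>0$. If $t$ is a regular value of $u$, then \eqref{e:Ac} gives
\begin{align}
0\leq A_{1,c}\left(\frac1{t+c}\right)\leq4\pi\,c^{-2}\,\max_{u=t}|\nabla u|\,.
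\end{align}
The level sets leave every compact set as $t\to0$, so the right side tends to zero. Therefore, the convex function $F_c$ tends to $-4\pi/c$ at the right endpoint of $(0,c^{-2})$ and to $0$ at the left endpoint. It follows that $F_c\leq0$. By \eqref{e:shift}, this says that
\begin{align}
A_1(r)\leq4\pi\,(1+c\,r)^2\quad\text{for all }r>0\,.
\end{align}
Letting $c\to0$ gives $A_1\leq4\pi$.

We saw in the introduction that equality holds on $\RR^3$. Conversely, suppose that $A_1(r_0)=4\pi$, and take $c=0$. The convex function $F_0\leq0$ has an interior maximum at $r_0^2$, so it vanishes identically. Hence, $h\equiv0$ and \eqref{e:ode} gives $Q=0$ almost everywhere. By the coarea formula and continuity, $S$ and $\widetilde{\Hess}_f$ vanish wherever $\nabla f\ne0$. In particular, the differential of $|\tilde\nabla f|^2=|\nabla b|^2$ vanishes on all of $N$, so $|\tilde\nabla f|\equiv1$ by \eqref{e:pole}.

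Thus, $S\equiv0$ and $\tilde\nabla f$ is a parallel unit vector field for $\tilde g$. Since $f:N\to\RR$ is proper, the flow of this field identifies $(N,\tilde g)$ with a product $\RR\times\Sigma$ on which $f=s$. The connected closed surface $\Sigma$ has area $E(0)=4\pi$ and, by \eqref{e:Stilde}, curvature $\tilde S/2=1$. It is therefore the unit sphere. With $r=e^s$, we get
\begin{align}
g=e^{2s}\,\left(ds^2+g_{\Sph^2}\right)=dr^2+r^2\,g_{\Sph^2}\,.
\end{align}
So $M\setminus\{p\}$ is isometric to $\RR^3\setminus\{0\}$, and taking completions gives $M=\RR^3$.
\end{proof}

\subsection{Growth and the average of the scalar curvature}

\begin{proof}[Proof of Corollary \ref{c:extra}]
In (1), the hypothesis and \eqref{e:shift} say that $F_c$ vanishes at $x_0=r_0^2\,(1+c\,r_0)^{-2}$. A convex function that vanishes at $0$ and at $x_0$ is nonnegative to the right of $x_0$. Using \eqref{e:shift} again gives the claim.

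For (2), take $c=0$, so that $-4\pi\leq h\leq0$ by Theorem \ref{t:main}. Given $0\leq\phi\in C_c^\infty(\RR)$, the convolution $\psi=\phi*e^{-|s|}$ satisfies $\psi''-\psi=-2\,\phi$. Since $h$ is bounded and $\psi,\psi'$ decay exponentially, we can cut off and use $\psi$ as a test function in \eqref{e:ode}. This gives $\int\psi\,Q\leq-2\int\phi\,h$. Let $\phi$ converge to the unit mass at $\log r$. Fatou's lemma and the bound $2\,Q(s)\geq\int_{b=e^s}S$ give
\begin{align}
r^{-1}\int_0^r\int_{b=t}S\,dt\leq2\int_{-\infty}^{\log r}e^{s-\log r}\,Q(s)\,ds\leq-4\,h(\log r)=16\pi-4\,A_1(r)\,.
\end{align}
\end{proof}

\appendix

\section{Two facts about level sets}\label{s:app}

Both of the following lemmas are known; see \cite{ChL} for the first and \cite{MW} for the second. We include the short proofs. Integrals over level sets are taken with respect to two-dimensional Hausdorff measure, so critical points contribute nothing to $E$.

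\begin{Lem}\label{l:cont}
If a harmonic function $f$ maps $N$ properly onto an open interval, then $E(s)=\int_{f=s}|\nabla f|^2$ is finite and continuous.
\end{Lem}

\begin{proof}
By the divergence theorem, $\int_{f=s}|\nabla f|$ equals the same constant $\Phi$ at all regular values. For $\delta>0$, set
\begin{align}
E_\delta(s)=\int_{f=s}|\nabla f|\,\max\{|\nabla f|-\delta,0\}\,.
\end{align}
The integrand is continuous and is supported where $f$ is a submersion. Since $f$ is proper, the implicit function theorem and a partition of unity show that $E_\delta$ is continuous. If $0<\delta'<\delta$, then $0\leq E_{\delta'}-E_\delta\leq\delta\,\Phi$ at regular values and, since these are dense, at all values. Letting $\delta'\to0$, monotone convergence gives $0\leq E-E_\delta\leq\delta\,\Phi$. Thus, $E$ is a uniform limit of continuous functions.
\end{proof}

\begin{Lem}\label{l:conn}
If $M$ has one end and vanishing first Betti number, then each regular level set $\Sigma=\{u=t\}$ is connected.
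\end{Lem}

\begin{proof}
Set $u(p)=\infty$. Since $u\to0$ at infinity, $\{u\geq t\}$ is compact. By the maximum principle, every component of $\{u>t\}$ contains $p$ and no component of $\{u<t\}$ has compact closure. As $M$ has one end, both sets are connected. So are their closures $M_+$ and $M_-$, which cover $M$ and meet along their common smooth boundary $\Sigma$. The Mayer--Vietoris sequence with real coefficients
\begin{align}
0=H_1(M)\to\tilde H_0(\Sigma)\to\tilde H_0(M_+)\oplus\tilde H_0(M_-)=0
\end{align}
shows that $\Sigma$ is connected.
\end{proof}

\end{document}
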